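\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Optimal bounds for a weighted $\sigma_k$ integral]{New monotone quantities along inverse curvature flows and optimal lower bounds for a weighted $\sigma_k$ integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwong and Miao found a monotone quantity along the flow $\partial_tX=(\sigma_{k-1}/\sigma_k)\nu$ in $\R^{m+1}$, built from $D=\int r^2\sigma_k-\int\sigma_{k-2}$. Kwong and Wei later found a scale-invariant one and bounded $D$ below by an Alexandrov--Fenchel deficit. We extend the Kwong--Wei quantity, under the same hypotheses, to a one-parameter family of monotone quantities with an optimal endpoint. For $1\le k<m$ and star-shaped $(k+1)$-convex hypersurfaces, this raises the Kwong--Wei constant to its best possible value. A second monotone quantity lets us determine all lower bounds for $D$, on convex hypersurfaces, by nonnegative combinations of two consecutive deficits. In particular, the centred sphere minimizes $\int r^2\sigma_k$ among convex hypersurfaces with given $\int\sigma_k$ if and only if $k\ge2$ and $m\ge4$.
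\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Hypersurfaces $\Sigma\subset\R^{m+1}$, $m\ge2$, are smooth, closed, connected and embedded. We write $\nu$ for the outward unit normal and $\sigma_l$ for the normalized $l$-th mean curvature, which equals $1$ on the unit sphere. We call $\Sigma$ \emph{$l$-convex} if $\sigma_1,\dots,\sigma_l>0$, and \emph{convex} if all principal curvatures are positive. \emph{Star-shaped} means strictly star-shaped with respect to some point.

Fix an arbitrary origin $O$, which need not be enclosed by $\Sigma$. Let $X$ be the position vector, and put
\[
r=|X|,\qquad u=\langle X,\nu\rangle,\qquad \sigma_{-1}=u .
\]
A \emph{centred sphere} is a round sphere with centre $O$. We abbreviate $\int f=\omega_m^{-1}\int_\Sigma f\,d\mu$, where $\omega_m=|\mathbb S^m|$, and set
\[
I_l=\int\sigma_l,\qquad R_l=I_l^{1/(m-l)}\qquad(-1\le l\le m-1).
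\]
Thus $R_l$ is the radius of the sphere with the same $I_l$ as $\Sigma$, and $I_{-1}$ is $(m+1)/\omega_m$ times the enclosed volume.

Throughout, $1\le k\le m-1$ is fixed, and
\begin{gather*}
j=m-k,\qquad q=m+2-k=j+2,\\
J=\int r^2\sigma_k,\qquad U=\int u^2\sigma_k,\qquad V=I_{k-2}=R_{k-2}^{\,q},\\
D=J-V,\qquad \Delta_{k-1}=R_{k-1}^{\,q}-V,\qquad \Delta_k=R_k^{\,q}-V .
\end{gather*}
The Alexandrov--Fenchel inequalities, extended to star-shaped $k$-convex hypersurfaces by Guan and Li \cite{GL}, give $\Delta_k\ge\Delta_{k-1}\ge0$. For $1\le l\le m$, the \emph{$l$-th flow} is
\[
\partial_tX=\frac{\sigma_{l-1}}{\sigma_l}\,\nu .
\]

\subsection{Previous results}
Kwong and Miao proved that $R_{k-1}^{-j}D$ is nonincreasing along the $k$-th flow (\cite{KM15} for $k\ge2$, \cite{KM14} for $k=1$). They also proved that
\begin{equation}\label{KM}
D\ge0\quad\text{if $\sigma_k>0$, with equality only for centred spheres.}
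\end{equation}
This is \cite[Theorem 2]{KM15}. For $k=1$, that theorem gives $J\ge\int r$, and $r\ge u$.

For star-shaped $k$-convex hypersurfaces, Gir\~ao and Rodrigues \cite{GR} ($k=1$) and Wei and Zhou \cite{WZ} improved \eqref{KM} to $D\ge\Delta_{k-1}$. The strongest bound I know is due to Kwong and Wei \cite{KW23}; see also Wu \cite{Wu}. They showed that $R_{k-1}^{-q}(J+\frac{2k}{q}V)$ is nonincreasing along the $k$-th flow, and deduced, in the same class,
\begin{equation}\label{KW}
D\ge\frac{m+2+k}{q}\,\Delta_{k-1}.
\end{equation}
In \cite{KW24} they proved, in this class and for positive nondecreasing convex $C^2$ functions $g$,
\begin{equation}\label{KWg}
\int g(r^2)\sigma_k\ge g(R_{k-1}^2)\,R_{k-1}^{\,j}.
\end{equation}
For $k=m$ they computed the deficit in \eqref{KW} exactly \cite{KW25}, and we leave that case aside. The recent weighted inequalities of Xu \cite{Xu} concern the weights $\cosh r$ and $\cos r$ in curved space forms, whose Euclidean counterpart is the constant weight.

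Both sides of \eqref{KW} vanish on centred spheres, so the equality case does not tell us whether the constant is optimal.

\subsection{New results}
The first theorem has the same hypotheses as the results of \cite{KM15,KW23}. The case $\lambda=0$ is that of Kwong and Wei.

\begin{theorem}\label{T1}
Let $0\le\lambda\le1$. Along every smooth solution of the $k$-th flow, the quantity
\[
\M_\lambda=R_{k-1}^{-q}\left(\int (r^2+\lambda u^2)\,\sigma_k+\frac{2k}{q}\int\sigma_{k-2}\right)
\]
is nonincreasing. Its derivative vanishes only when $\Sigma_t$ is a centred sphere. Every star-shaped $k$-convex hypersurface satisfies
\begin{equation}\label{main1}
D\ge\frac{m+2+k}{q}\,\Delta_{k-1}+\max\{0,\;R_{k-1}^{\,q}-U\},
\end{equation}
with equality exactly for centred spheres. For each $\lambda>1$, monotonicity fails for some convex initial hypersurface.
\end{theorem}

The endpoint $\lambda=1$ gives the best constant.

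\begin{theorem}\label{T2}
If $\Sigma$ is star-shaped and $k$-convex, and $\sigma_{k+1}\ge0$, then
\begin{equation}\label{main2}
D\ge\frac{2(k+1)(m+2)}{(k+2)\,q}\,\Delta_{k-1}
=\left(\frac{m+2+k}{q}+\frac{k(m-k)}{(k+2)\,q}\right)\Delta_{k-1},
\end{equation}
with equality exactly for centred spheres. The constant is best possible, even among convex hypersurfaces.
\end{theorem}

A different combination of the same integrals is monotone along the next flow.

\begin{theorem}\label{T3}
Along every convex solution of the $(k+1)$-th flow, the quantity
\[
\mathcal N=R_k^{-q}\left((j+1)\Big(J+\frac{2k}{q}V\Big)-(k+1)U\right)
\]
is nonincreasing. Its derivative vanishes only when $\Sigma_t$ is a centred sphere.
\end{theorem}

This brings in the larger deficit $\Delta_k$, which does not occur in the earlier bounds.

\begin{theorem}\label{T4}
Let $\alpha,\beta\ge0$. The inequality
\begin{equation}\label{ab}
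D\ge\alpha\,\Delta_k+\beta\,\Delta_{k-1}
\end{equation}
holds for all convex hypersurfaces if and only if
\begin{equation}\label{region}
\alpha+\frac{k+2}{2(k+1)}\,\beta\le\frac{m+2}{q}
\qquad\text{and}\qquad
\frac{j+1}{j}\,\alpha+\frac12\,\beta\le\frac{m+2}{q}.
\end{equation}
In that case equality holds in \eqref{ab} exactly for centred spheres. In particular, convex hypersurfaces satisfy
\begin{align}
D&\ge\frac{m+2+k}{q}\,\Delta_{k-1}+\frac{m-k}{q}\,\big(R_k^{\,q}-R_{k-1}^{\,q}\big),\label{main3}\\
D&\ge\frac{(m-k)(m+2)}{(m-k+1)\,q}\,\Delta_k,\label{main4}
\end{align}
and none of these three coefficients can be increased.
\end{theorem}

For example, for convex surfaces in $\R^3$ and $k=1$, the bound $D\ge\frac53\Delta_0$ from \eqref{KW} becomes
\[
D\ge\max\Big\{\tfrac{16}{9}\Delta_0,\ \ \tfrac43\Delta_0+\tfrac13\Delta_1,\ \ \tfrac23\Delta_1\Big\}.
\]

\begin{corollary}\label{C}
Let $g:[0,\infty)\to\R$ be convex and nondecreasing.
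\begin{enumerate}
\item Every convex hypersurface satisfies $\int g(r^2)\sigma_k\ge g(R_{k-1}^2)\,R_k^{\,j}$.
\item The inequality
\[
\int r^2\sigma_k\ge\Big(\int\sigma_k\Big)^{\frac{m+2-k}{m-k}}
\]
holds for all convex hypersurfaces if and only if $k\ge2$ and $m\ge4$. In that range they also satisfy $\int g(r^2)\sigma_k\ge g(R_k^2)\,R_k^{\,j}$.
\end{enumerate}
\end{corollary}

Since $R_k\ge R_{k-1}$, both parts improve \eqref{KWg} for convex hypersurfaces.

Theorem \ref{T1} is proved in the full generality of the earlier results. The other statements use the stronger curvature assumptions stated in them. I do not know whether the assumption $\sigma_{k+1}\ge0$ can be removed from Theorem \ref{T2}.

The main new ingredient is the use of $U$ as an auxiliary term. It enters $\M_1$ and $\mathcal N$ with opposite signs, so it can be eliminated at the end. The monotonicity of $\M_1$ reduces to a pointwise inequality for Newton tensors, Lemma \ref{key}.

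\section{Integral identities and first variations}

Let $A$ be the shape operator, with eigenvalues $\kappa_1,\dots,\kappa_m$. For $0\le l\le m-1$, let $T_l$ be the $l$-th Newton tensor, and put
\[
P_l=\frac{T_l}{m\binom{m-1}{l}},\qquad B_{l+1}=P_lA .
\]
In the $i$-th principal direction, $P_l$ has eigenvalue $a_l/m$, where $a_l$ is the normalized $l$-th elementary symmetric function of the $m-1$ curvatures other than $\kappa_i$. We identify symmetric endomorphisms with bilinear forms. The following facts are standard \cite{Re}:
\begin{gather}
\dv P_l=0,\qquad \tr P_l=\sigma_l,\qquad \tr B_{l+1}=\sigma_{l+1},\notag\\
\sigma_k\Id=jP_k+kB_k.\label{split}
\end{gather}
We also use two standard positivity facts; see \cite[Proposition 3.2]{BC} or \cite{KM15}. If $\sigma_l$ vanishes nowhere on $\Sigma$, then $\Sigma$ is $l$-convex. If $\sigma_1,\dots,\sigma_l>0$ at a point, then $P_{l-1}$ is positive definite there. In particular, every smooth solution of the $k$-th flow is $k$-convex. Newton's inequality $\sigma_{l-1}\sigma_{l+1}\le\sigma_l^2$ holds for all real vectors.

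Let $Z=X-u\nu$ be the tangential part of $X$. It vanishes identically exactly when $\Sigma$ is a centred sphere. We have
\[
|Z|^2=r^2-u^2,\qquad \nabla r^2=2Z,\qquad \nabla u=AZ,\qquad \nabla Z=\Id-uA .
\]
Hence, for $0\le l\le m-1$,
\begin{align}
\dv(P_lZ)&=\sigma_l-u\sigma_{l+1},\label{div1}\\
\dv(uP_lZ)&=u\sigma_l-u^2\sigma_{l+1}+B_{l+1}(Z,Z).\label{div2}
\end{align}
Integrating \eqref{div1} gives the Hsiung--Minkowski formulas
\begin{equation}\label{HM}
\int u\sigma_l=I_{l-1}\qquad(0\le l\le m),
\end{equation}
where the case $l=0$ is the definition of $I_{-1}$.

Put $G=U-V$. Integrating \eqref{div2} with $l=k-1$ gives the weighted Minkowski formula used in \cite{KW25},
\begin{equation}\label{G}
G=\int B_k(Z,Z).
\end{equation}
Define $S_l=\sigma_l\Id+2B_l$ for $1\le l\le m$. Since $D-G=J-U=\int\sigma_k|Z|^2$, formulas \eqref{G} and \eqref{split} give
\begin{align}
D+G&=\int S_k(Z,Z),\label{DplusG}\\
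D-(k+1)G&=j\int P_k(Z,Z).\label{DminusG}
\end{align}
Finally, put
\[
E=J+\frac{2k}{q}V=D+\frac{m+2+k}{q}V .
\]

The next formulas are instances of Reilly's variational formula \cite{Re}. We include the computation.

\begin{lemma}\label{var}
Under a normal variation $\partial_tX=F\nu$,
\begin{align}
I_l'&=(m-l)\int F\sigma_{l+1}\qquad(-1\le l\le m-1),\label{varI}\\
E'&=\int F\big[2(k+1)u\sigma_k+jr^2\sigma_{k+1}\big],\label{varE}\\
U'&=\int F\big[2(j+1)u\sigma_k-ju^2\sigma_{k+1}+2jB_{k+1}(Z,Z)\big].\label{varU}
\end{align}
\end{lemma}

\begin{proof}
We have $\partial_t\nu=-\nabla F$, $\partial_tA=-\nabla^2F-FA^2$ and $\partial_t\,d\mu=m\sigma_1F\,d\mu$. These give the standard formula
\begin{equation}\label{density}
\partial_t(\sigma_l\,d\mu)=\big[-l\dv(P_{l-1}\nabla F)+(m-l)F\sigma_{l+1}\big]\,d\mu
\qquad(1\le l\le m-1).
\end{equation}
This proves \eqref{varI} for $l\ge1$. The cases $l=0$ and $l=-1$ are the first variations of area and volume.

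Use $\partial_tr^2=2uF$ and \eqref{density}, integrate by parts twice, and apply \eqref{div1}. The result is
\[
J'=\int F\big[2u\sigma_k-2k(\sigma_{k-1}-u\sigma_k)+jr^2\sigma_{k+1}\big].
\]
Adding $\frac{2k}{q}V'=2k\int F\sigma_{k-1}$ gives \eqref{varE}.

Next, $\partial_tu=F-\langle Z,\nabla F\rangle$. By \eqref{density}, one integration by parts, and \eqref{split},
\begin{align*}
U'&=\int\Big(2u\sigma_kF-2u\sigma_k\langle Z,\nabla F\rangle+2kuB_k(Z,\nabla F)+ju^2\sigma_{k+1}F\Big)\\
&=\int\Big(2u\sigma_kF-2juP_k(Z,\nabla F)+ju^2\sigma_{k+1}F\Big).
\end{align*}
Integrating the middle term by parts and using \eqref{div2} with $l=k$ gives \eqref{varU}.
\end{proof}

\section{A pointwise inequality}

On a $k$-convex hypersurface, neither $S_k$ nor $S_{k+1}$ need be positive. Nevertheless, the following combination is.

\begin{lemma}\label{key}
Suppose that $\sigma_1,\dots,\sigma_k>0$ at a point, and let $F=\sigma_{k-1}/\sigma_k$. Then $qS_k-jFS_{k+1}$ is positive definite at that point.
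\end{lemma}

\begin{proof}
The tensor is diagonal in a principal frame. Fix a principal curvature $x$, and let $a_l$ be the normalized elementary symmetric functions of the other $m-1$ curvatures. Then $a_{k-1}>0$, and
\begin{equation}\label{expand}
\begin{aligned}
m\sigma_{k-1}&=(j+1)a_{k-1}+(k-1)xa_{k-2},\\
m\sigma_k&=ja_k+kxa_{k-1},\\
m\sigma_{k+1}&=(j-1)a_{k+1}+(k+1)xa_k .
\end{aligned}
\end{equation}
Terms with coefficient zero, which occur when $k=1$ or $j=1$, are omitted. The eigenvalue to be estimated, multiplied by $m$, is
\[
\Lambda=(j+2)(m\sigma_k+2xa_{k-1})-jF(m\sigma_{k+1}+2xa_k).
\]
Newton's inequality gives $F\sigma_{k+1}\le\sigma_k$, so
\begin{equation}\label{Lam}
\Lambda\ge2m\sigma_k+2x\big[(j+2)a_{k-1}-jFa_k\big].
\end{equation}

\emph{Case 1: $a_k\le0$.} Since $\sigma_k>0$, \eqref{expand} forces $x>0$. Then \eqref{Lam} gives $\Lambda>0$.

From now on assume $a_k>0$. The quantity $\Lambda$ is homogeneous in the curvatures, so we may rescale them to get $a_k=a_{k-1}=:a>0$. Newton's inequalities in $m-1$ variables then give $a_{k-2}\le a$ if $k\ge2$, and $a_{k+1}\le a$ if $j\ge2$. Put $s=j+kx$. Then $m\sigma_k=as$, so $s>0$.

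\emph{Case 2: $a_k>0$ and $x<0$.} By \eqref{expand},
\[
m\sigma_{k-1}\ge a\big(j+1+(k-1)x\big)=a(s+1+|x|).
\]
Thus $F\ge1+(1+|x|)/s$. Since $j\ge1$, \eqref{Lam} gives
\[
\frac{\Lambda}{2a}\ge s-|x|(j+2-jF)\ge s-2|x|+\frac{j|x|(1+|x|)}{s}>\frac{(s-|x|)^2}{s}\ge0 .
\]

\emph{Case 3: $a_k>0$ and $x\ge0$.} Now $s\ge j\ge1$, and \eqref{expand} gives
\[
0<F\le\frac{s+1-x}{s},\qquad m\sigma_{k+1}+2xa_k\le a(s+3x-1).
\]
The last upper bound is nonnegative. The definition of $\Lambda$ therefore yields
\begin{align*}
\frac{s\Lambda}{a}&\ge(j+2)s(s+2x)-j(s+1-x)(s+3x-1)\\
&=2s(s+2x)-j(1-x)(3x-1).
\end{align*}
Since $(1-x)(3x-1)\le\frac13$ for all real $x$, this is at least $2j^2-j/3>0$.
\end{proof}

\section{Two families of test bodies}\label{tests}

All optimality statements come from two families of nonsmooth convex bodies. We first recall why such bodies may be used.

For a convex body $K$ and $0\le l\le m$, the measure $\sigma_l\,d\mu$ is defined as a support measure, on pairs consisting of a boundary point and an outer unit normal. It is the coefficient of $\binom ml t^l$ in the area measure of the outer parallel hypersurface at distance $t$. Support measures depend weakly continuously on $K$ in the Hausdorff metric \cite[\S4.2]{Sch}. Thus $I_l$, $J$ and $U$ extend continuously to convex bodies. Smooth bodies with positive curvature are dense \cite[\S3.4]{Sch}. So \eqref{HM} holds for every convex body. Likewise, any of the non-strict inequalities below that holds for all convex hypersurfaces holds for all convex bodies.

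Let $\mathbb B$ be the unit ball centred at $O$. For small $\varepsilon>0$, put
\[
\rho=\sin\varepsilon,\qquad \gamma=\frac{\omega_{m-1}}{\omega_m},\qquad \eta=\frac{\gamma\rho^{m+2}}{m(m+2)} .
\]
All asymptotics are as $\varepsilon\to0$. A spherical cap of angular radius $\varepsilon$ has area $\omega_m c$, where
\begin{equation}\label{cap}
c=\gamma\int_0^\rho\frac{s^{m-1}\,ds}{\sqrt{1-s^2}}=\frac{\gamma\rho^m}{m}+\frac m2\eta+o(\eta).
\end{equation}

\begin{lemma}\label{trunc}
For the truncated ball $\mathbb B\cap\{x_{m+1}\le\cos\varepsilon\}$,
\[
D\sim\frac{2(m+2)}{k(k+2)}\,\eta,\qquad
\Delta_{k-1}\sim\frac{q}{k(k+1)}\,\eta,\qquad
\Delta_k\sim\frac{2q}{k(k+2)}\,\eta .
\]
\end{lemma}

\begin{proof}
The boundary consists of the unit sphere minus a cap, together with a flat disc of radius $\rho$ on which $u=\cos\varepsilon$. By \eqref{cap},
\begin{align*}
I_0&=1-c+\frac{\gamma\rho^m}{m}=1-\frac m2\eta+o(\eta),\\
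I_{-1}&=I_0-(1-\cos\varepsilon)\frac{\gamma\rho^m}{m}=1-(m+1)\eta+o(\eta).
\end{align*}
The part of the parallel hypersurface lying over the rim of the disc has area
\[
\omega_{m-1}\int_0^\varepsilon t(\rho+t\sin\theta)^{m-1}\,d\theta .
\]
The open disc contributes nothing to $\sigma_l\,d\mu$ for $l\ge1$. Hence, for $1\le l\le m-1$,
\begin{align*}
I_l&=1-c+\gamma\,\frac lm\,\rho^{m-l}\int_0^\rho\frac{s^{l-1}\,ds}{\sqrt{1-s^2}}\\
&=1-\frac m2\eta+\frac{l(m+2)}{2(l+2)}\eta+o(\eta)
=1-\frac{m-l}{l+2}\,\eta+o(\eta).
\end{align*}
The final expression also agrees with the values for $l=-1,0$. So $R_l=1-\eta/(l+2)+o(\eta)$ for $-1\le l\le m-1$, which gives the formulas for $\Delta_{k-1}$ and $\Delta_k$.

Since $k\ge1$, the measure $\sigma_k\,d\mu$ is concentrated on $\{r=1\}$. Thus $J=I_k$, and
\[
D=\Big(\frac qk-\frac j{k+2}\Big)\eta+o(\eta)=\frac{2(m+2)}{k(k+2)}\eta+o(\eta).\qedhere
\]
\end{proof}

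The second family consists of cap bodies, which are classical extremals of Minkowski's quadratic inequality \cite[\S7.6]{Sch}.

\begin{lemma}\label{capbody}
For the convex hull of $\mathbb B$ and a point at distance $1/\cos\varepsilon$ from $O$, we have $U=V$ and
\[
D\sim\frac{2(m+2)}{(j+1)\,q}\,\eta,\qquad
\Delta_{k-1}\sim\frac{\eta}{j+1},\qquad
\Delta_k\sim\frac{2\eta}{j}.
\]
\end{lemma}

\begin{proof}
The boundary consists of the unit sphere minus a cap, together with a tangent cone of base radius $\rho$ and slant length $L=\tan\varepsilon$. The apex contributes only to $\sigma_m\,d\mu$, and $u=1$ at all other boundary points. By \eqref{HM},
\[
I_{-1}=I_0=\dots=I_{m-1}=U .
\]
By \eqref{cap}, their common value is
\[
I_0=1-c+\frac{\gamma\rho^{m}}{m\sqrt{1-\rho^2}}=1+\eta+o(\eta).
\]
Since $\Delta_{k-1}=I_0^{q/(j+1)}-I_0$ and $\Delta_k=I_0^{q/j}-I_0$, the formulas for the deficits follow.

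Consider the points of the cone at slant distance $L\tau$ from its base, where $0\le\tau<1$. They form an $(m-1)$-sphere of radius $\rho(1-\tau)$, on which $r^2=1+L^2\tau^2$. One principal curvature is $0$ and the others equal $(1-\tau)^{-1}$. So $\sigma_k=\frac jm(1-\tau)^{-k}$, and
\[
D=\int(r^2-1)\sigma_k=\gamma\,\frac jm\,\rho^{m-1}L^3\int_0^1\tau^2(1-\tau)^{j-1}\,d\tau
=\frac{2\gamma\rho^{m-1}L^3}{m(j+1)(j+2)} .
\]
As $L\sim\rho$, this is the stated formula.
\end{proof}

\section{Proofs of the theorems}

We use the following results on the flows. Let $1\le l\le m$.
\begin{itemize}
\item (Gerhardt \cite{Ge}, Urbas \cite{U90}.) If $\Sigma$ is $l$-convex and star-shaped with respect to $p$, then the $l$-th flow starting at $\Sigma$ exists smoothly for all $t\ge0$. Moreover, $e^{-t}(\Sigma_t-p)$ converges smoothly to a sphere centred at the origin.
\item (Urbas \cite{U91}.) If $\Sigma$ is convex, then every $\Sigma_t$ is convex.
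\end{itemize}
Since $e^{-t}p\to0$, the hypersurfaces $e^{-t}\Sigma_t$ converge to a centred sphere for every choice of $O$. On a centred sphere, $J=U=V=R_{k-1}^{\,q}=R_k^{\,q}$. In particular, centred spheres give equality in \eqref{main1}, \eqref{main2} and \eqref{ab}.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $F=\sigma_{k-1}/\sigma_k$. By \eqref{varI}, $R_{k-1}'=R_{k-1}$. Hence
\[
\M_\lambda'=R_{k-1}^{-q}\big[(E+\lambda U)'-q(E+\lambda U)\big].
\]
This is affine in $\lambda$, so it suffices to treat $\lambda=0$ and $\lambda=1$.

For the known case $\lambda=0$, use \eqref{varE}, \eqref{HM} and $F\sigma_{k+1}\le\sigma_k$ to get
\[
E'\le2(k+1)V+jJ=qE-2D .
\]
By \eqref{KM}, $\M_0'<0$ unless $\Sigma_t$ is a centred sphere.

For $\lambda=1$, add \eqref{varE} and \eqref{varU} and use \eqref{HM}:
\[
(E+U)'=\int F\big[2(m+2)u\sigma_k+jS_{k+1}(Z,Z)\big]=2(m+2)V+j\int FS_{k+1}(Z,Z).
\]
On the other hand, $q+k=m+2$ and \eqref{DplusG} give
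\begin{equation}\label{EU}
q(E+U)=2(m+2)V+q(D+G)=2(m+2)V+q\int S_k(Z,Z).
\end{equation}
Therefore
\[
\M_1'=-R_{k-1}^{-q}\int\big(qS_k-jFS_{k+1}\big)(Z,Z).
\]
By Lemma \ref{key}, this is negative unless $Z\equiv0$. This proves the monotonicity statement.

Now start the flow at a star-shaped $k$-convex $\Sigma$. The quantity $\M_\lambda$ is invariant under dilations about $O$, so it tends to $\frac{m+2+k}{q}+\lambda$. The statement that $\M_\lambda(\Sigma)$ is at least this limit reads
\begin{equation}\label{lambda}
D\ge\frac{m+2+k}{q}\,\Delta_{k-1}+\lambda\,(R_{k-1}^{\,q}-U).
\end{equation}
Taking $\lambda=0$ and $\lambda=1$ proves \eqref{main1}. Equality in either case forces $\M_\lambda$ to be constant, so $\Sigma$ is a centred sphere.

Finally, suppose that for some $\lambda$ the quantity $\M_\lambda$ is nonincreasing for all convex initial data. Then \eqref{lambda} holds for all convex hypersurfaces, and hence for the bodies of Lemma \ref{capbody}. For those bodies $R_{k-1}^{\,q}-U=\Delta_{k-1}>0$, and
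\[
\frac{D}{\Delta_{k-1}}\longrightarrow\frac{2(m+2)}{q}=\frac{m+2+k}{q}+1 .
\]
Hence $\lambda\le1$.
\end{proof}

By the first equality in \eqref{EU}, the case $\lambda=1$ of \eqref{lambda} can be written as
\begin{equation}\label{A}
D+G\ge\frac{2(m+2)}{q}\,\Delta_{k-1}.
\end{equation}
It holds for star-shaped $k$-convex hypersurfaces, with equality only for centred spheres.

\begin{proof}[Proof of Theorem \ref{T2}]
Adding $\delta>0$ to every principal curvature replaces $\sigma_l$ by $\sum_{i=0}^l\binom li\delta^{l-i}\sigma_i$. This makes $\sigma_1,\dots,\sigma_{k+1}$ positive, and hence makes $P_k$ positive definite. Letting $\delta\to0$ shows that $P_k\ge0$ on $\Sigma$. By \eqref{DminusG},
\[
D-(k+1)G\ge0 .
\]
Adding $k+1$ times \eqref{A} gives
\[
(k+2)D\ge\frac{2(k+1)(m+2)}{q}\,\Delta_{k-1},
\]
which is \eqref{main2}. Equality forces equality in \eqref{A}, so $\Sigma$ is a centred sphere. For the bodies of Lemma \ref{trunc}, the ratio $D/\Delta_{k-1}$ tends to $\frac{2(k+1)(m+2)}{(k+2)q}$. So no larger constant is valid for all convex hypersurfaces.
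\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $F=\sigma_k/\sigma_{k+1}$, so that $R_k'=R_k$ by \eqref{varI}. Put $N=(j+1)E-(k+1)U$. In this combination, the terms $u\sigma_k$ in \eqref{varE} and \eqref{varU} cancel, and we obtain
\[
N'=j(j+1)J+j(k+1)U-2j(k+1)\int FB_{k+1}(Z,Z).
\]
Also
\[
qN=(j+1)(j+2)J+2k(j+1)V-(k+1)(j+2)U .
\]
Subtract, and apply \eqref{DminusG} to $J+kV-(k+1)U=D-(k+1)G$:
\begin{align*}
qN-N'&=2(j+1)\big[J+kV-(k+1)U\big]+2j(k+1)\int FB_{k+1}(Z,Z)\\
&=2j\int\big((j+1)P_k+(k+1)FB_{k+1}\big)(Z,Z).
\end{align*}
On a convex hypersurface, $P_k$ and $B_{k+1}$ are positive definite. Hence $\mathcal N'=R_k^{-q}(N'-qN)$ is negative unless $Z\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Necessity.} Insert the asymptotics of Lemma \ref{trunc} into \eqref{ab}, divide by $\frac{2q}{k(k+2)}\eta$, and let $\varepsilon\to0$. This gives the first condition in \eqref{region}. Inserting those of Lemma \ref{capbody} and dividing by $\frac{2}{j+1}\eta$ gives the second.

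\emph{Sufficiency.} Let $\Sigma$ be convex. Since $(j+1)\frac{m+2+k}{q}-(k+1)=\frac{j(m+2)}{q}$, we have
\[
N=(j+1)D-(k+1)G+\frac{j(m+2)}{q}\,V .
\]
Run the $(k+1)$-th flow from $\Sigma$. It stays convex, and the scale-invariant quantity $\mathcal N$ tends to $j(m+2)/q$. Theorem \ref{T3} therefore gives
\begin{equation}\label{B}
(j+1)D-(k+1)G\ge\frac{j(m+2)}{q}\,\Delta_k,
\end{equation}
with equality only for centred spheres.

By \eqref{G} and convexity, $G\ge0$. So \eqref{B} implies \eqref{main4}. Next, add $k+1$ times \eqref{A} to \eqref{B} and divide by $m+2$. This gives
\[
D\ge\frac jq\,\Delta_k+\frac{2(k+1)}{q}\,\Delta_{k-1},
\]
which is \eqref{main3}, because $j+2(k+1)=m+2+k$.

The pairs $\alpha,\beta\ge0$ satisfying \eqref{region} form the convex quadrilateral with vertices
\[
(0,0),\qquad \Big(0,\frac{2(k+1)(m+2)}{(k+2)q}\Big),\qquad
\Big(\frac jq,\frac{2(k+1)}q\Big),\qquad \Big(\frac{j(m+2)}{(j+1)q},0\Big).
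\]
At these vertices, \eqref{ab} is \eqref{KM}, \eqref{main2}, \eqref{main3} and \eqref{main4} respectively. Each of these is strict unless $\Sigma$ is a centred sphere. Taking convex combinations proves \eqref{ab}, with its equality case, on the whole quadrilateral.

Increasing any one of the three coefficients in \eqref{main3} and \eqref{main4} violates the second condition in \eqref{region}, which holds with equality at the last two vertices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Since $I_k=R_k^{\,j}$, Jensen's inequality gives
\[
\int g(r^2)\sigma_k\ge g\big(J/R_k^{\,j}\big)\,R_k^{\,j}.
\]
As $g$ is nondecreasing, it suffices to bound $J$ from below.

(1) The pair $(\alpha,\beta)=(j/q,2/q)$ satisfies \eqref{region}, and $\alpha+\beta=1$. So \eqref{ab} and the weighted arithmetic--geometric mean inequality give
\[
J\ge\frac jqR_k^{\,q}+\frac2qR_{k-1}^{\,q}\ge R_k^{\,j}R_{k-1}^2 .
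\]

(2) The inequality $J\ge R_k^{\,q}$ is \eqref{ab} with $(\alpha,\beta)=(1,0)$. For this pair the first condition in \eqref{region} always holds. The second reads $(j+1)(j+2)\le j(j+k+2)$, that is, $(m-k)(k-1)\ge2$. For $1\le k\le m-1$, this is equivalent to $k\ge2$ and $m\ge4$.
\end{proof}

\end{document}
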